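\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathrm{SH}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\QH}{\mathrm{QH}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}

\title{Biran decomposition and a Gysin sequence\\ for relative symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

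\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a symplectic hyperplane section of degree $k$ in a closed monotone integral symplectic manifold $M$ with monotonicity constant $\tau>k$. Jo and Kang computed the relative symplectic cohomology of the circle bundles in Biran's decomposition, as an abelian group, from the quantum cohomology of $D$. We extend their theorem to the part of such a circle bundle that lies over an arbitrary compact set $K\subset D$. Its relative symplectic cohomology in $M$ is related to that of $K$ in $D$ by a Gysin sequence, which holds over the integral Novikov ring and respects products and restriction maps. For $K=D$ this determines the ring structure, including Novikov torsion. At the critical radius and over a field, the relative symplectic cohomology of the lift of any $K$ is a localization of that of $K$. This decides exactly when the lift is heavy.
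\end{abstract}

\tableofcontents

\section{Introduction}

Relative symplectic cohomology \cite{Var} assigns to each compact subset $X$ of a closed symplectic manifold an algebra over the Novikov ring \cite{TV,AGV}. After the Novikov variable is inverted, this algebra is nonzero exactly when $X$ is heavy \cite{EP,MSV}. Its Novikov torsion bounds the stable displacement energy of $X$ from below \cite{DG}.

Explicit computations are scarce. Dickstein and Ganor \cite{DG} treated toric balls in $\CP^n$, their complements and their boundaries. Jo and Kang \cite{JK} treated the circle bundles around a symplectic hyperplane section $D$ of low degree. These results describe modules attached to a one-parameter family of hypersurfaces and to the domains they bound. We show that the theorem of Jo and Kang is the case $K=D$ of a multiplicative statement valid for every compact set $K\subset D$.

\medskip

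Our geometric setting is that of \cite{JK}. Thus $(M,\omega)$ is closed and connected, $[\omega]$ has an integral lift $[\omega]_\Z$, and $c_1^{TM}=\tau\omega$ on $\pi_2(M)$ with $\tau>0$. We write $\omega(\pi_2(M))=m\Z$ with $m\ge0$. The connected symplectic hypersurface $D$ is Poincar\'e dual to $k[\omega]_\Z$, where $0<k<\tau$. Let $\pi:N\to D$ be its normal bundle, $\omega_D=\omega|_D$, and $e=c_1(N)$. In Biran's decomposition \cite{Bir}, the complement of the skeleton is a disk bundle in $N$ on which
\begin{equation}\label{eq:omega}
\omega=\pi^*\omega_D+d(r\alpha)=(1-kr)\,\pi^*\omega_D+dr\wedge\alpha .
\end{equation}
Here $\alpha$ is a connection form of period one on the fibers, and $r\in[0,1/k)$ is the area enclosed by a fiber circle. For $0<\rho<1$ and a compact set $K\subset D$ we put
\[
U_\rho=\{r<\rho/k\},\qquad K_\rho=\pi^{-1}(K)\cap\partial U_\rho,\qquad \rho_\crit=k/\tau .
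\]

\subsection{Computations of relative symplectic cohomology}

Fix a commutative Noetherian ground ring $R$, for instance $\Z$. Let $\Lambda_0$ be the Novikov ring of series $\sum c_iT^{\lambda_i}$ with $c_i\in R$ and $0\le\lambda_i\to\infty$, and let $\fm=\bigcup_{\epsilon>0}T^\epsilon\Lambda_0$. Let $\cO$ be the $T$-adic completion of $\Lambda_0[x,x^{-1}]$, and set
\[
z=T^{\rho/k}x,\qquad q=T^{1-\rho}x^{-k},\qquad\text{so that}\quad T=qz^k .
\]

We write $\SH_D(K;\cO)$ for the relative symplectic cohomology of $K$ in the reduced space $(D,(1-\rho)\omega_D)$, with coefficients twisted as follows. We trivialize $N$ along each periodic orbit and count a solution $v$ of energy $E(v)$ with weight $T^{E(v)}x^{-c_1(v^*N)}$. A sphere of $\omega_D$-area $d$ then has weight $q^d$, and we denote the corresponding quantum cohomology by $\QH(D;\cO)$. Both in $M$ and in $D$, we use the orbits that are contractible in $M$. Finally, let
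\begin{equation}\label{eq:eM}
e_M=e+km\,w\,q^m\in \QH(D;\cO).
\end{equation}
The integer $w$ is a count of disks of Maslov index two, defined in Lemma \ref{lem:disks}. It vanishes unless $(\tau-k)m=1$.

\begin{theorem}\label{thm:main}
For every $0<\rho<1$ and every compact set $K\subset D$ there is a long exact sequence of $\Z/2$-graded $\Lambda_0$-modules
\[
\cdots\to \SH_D^{*-2}(K;\cO)\xrightarrow{\,z-e_M\,}\SH_D^*(K;\cO)\xrightarrow{\ \Pi\ }\SH_M^*(K_\rho;\Lambda_0)\to \SH_D^{*-1}(K;\cO)\to\cdots
\]
which commutes with restriction maps. The map $\Pi$ is multiplicative. After $T$ is inverted, $\Pi$ is unital and $\Pi(z)$ is the restriction of $\PD[D]\in\QH(M)$.
\end{theorem}

To compare this with \cite{JK}, let $\SH_M^*(X)$ denote the $\Z$-graded version used there, which is generated by capped orbits. We shift degrees so that the unit has degree zero. Put
\[
\Gamma=R[q^{m},q^{-m}],\qquad
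\widehat\Gamma_\rho=\begin{cases}\Gamma((z))&\rho>\rho_\crit,\\ \Gamma[z,z^{-1}]&\rho=\rho_\crit,\\ \Gamma((z^{-1}))&\rho<\rho_\crit,\end{cases}
\]
where $\deg q=2(\tau-k)$, $\deg z=2$, and completions are taken in each degree. The graded rings $\SH_D^*(K;\Gamma)$ and $\SH_D^*(K;\widehat\Gamma_\rho)$ are defined in Section \ref{sec:criteria}.

\begin{theorem}\label{thm:ring}
For every $0<\rho<1$, the map $\Pi$ induces isomorphisms of algebras
\[
\SH_M(\partial U_\rho;\Lambda_0)\cong\fm\otimes_{\Lambda_0}\frac{\QH(D;\cO)}{(z-e_M)},\qquad
\SH^*_M(\partial U_\rho)\cong\frac{\QH^*(D;\widehat\Gamma_\rho)}{(z-e_M)}.
\]
\end{theorem}

For $R=\Z$ and at the level of abelian groups, the second isomorphism is \cite[Theorem 1.1]{JK}, whose variables $T$ and $S$ are our $q^m$ and $-z$. When $(\tau-k)m=1$, the coefficient of $q^m$ in \eqref{eq:eM} is described differently there, see Remark \ref{rem:conic}.

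\begin{theorem}\label{thm:local}
Suppose that $R$ is a field, or that $e_M$ is invertible in $\QH^*(D;\Gamma)$. Then for every compact set $K\subset D$ there is an isomorphism of graded rings
\[
\SH_M^*(K_{\rho_\crit})\cong\SH_D^*(K;\Gamma)[e_M^{-1}],
\]
and $\SH^*_M(K_\rho)=0$ for $\rho\ne\rho_\crit$.
\end{theorem}

If $k\ge\tau$, all the groups $\SH_M^*(K_\rho)$ vanish by \cite[Theorem D]{BSV}. So $k<\tau$ is the only range in which heavy lifts can occur. We do not treat manifolds that are not monotone.

\subsection{Heavy subsets}

A compact set is heavy with respect to the unit if and only if its relative symplectic cohomology is nonzero after $T$ is inverted. This is \cite[Theorem 1.7]{MSV}, and \cite[Section 2.3]{JK} gives the graded version with integer coefficients. We take heaviness over $R$.

\begin{cor}
Let $K\subset D$ be compact.
\begin{enumerate}[(a)]
\item The set $K_\rho$ is heavy in $M$ if and only if $z-e_M$ is not invertible in $\SH_D^*(K;\widehat\Gamma_\rho)$. In that case $K$ is heavy in $D$.
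\item Under the assumption of Theorem \ref{thm:local}, $K_\rho$ is heavy if and only if $\rho=\rho_\crit$ and $e_M$ is not nilpotent in $\SH_D^*(K;\Gamma)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim follows from the graded form \eqref{eq:graded} of Theorem \ref{thm:main}. The second holds because $\Pi$ gives a unital ring homomorphism $\SH^*_D(K)\to\SH^*_M(K_\rho)$. Part (b) follows from Theorem \ref{thm:local}.
\end{proof}

\subsection{Method and related work}

The proof in \cite{JK} classifies Floer cylinders by neck-stretching. It builds on computations for line bundles and prequantization bundles \cite{Ven,AK,BKK}. We instead compare both sides of Theorem \ref{thm:main} with the Floer cohomology of the graph
\[
L=\{(v,\pi(v))\mid v\in\partial U_\rho\}\subset M\times D .
\]
Each factor has a multiplicative closed-open map to this Lagrangian. With coefficients in $\cO$, the map from $M$ is an isomorphism (Proposition \ref{prop:M}), and the map from $D$ fits into a Gysin sequence (Proposition \ref{prop:D}). Both facts can be checked on solutions of small energy, and these lie in single fibers of $N$. This is why $K$ can be arbitrary.

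Several ingredients are borrowed. Perutz \cite{Per} constructed a Gysin sequence for the graph of a spherically fibered coisotropic submanifold, and Proposition \ref{prop:D} is a filtered and twisted variant of it. The disk term in $z-e_M$ arises as in the argument of Auroux, Kontsevich and Seidel \cite[Section 6]{Aur}. The model for Proposition \ref{prop:M} is Viterbo's theorem for $T^*S^1$, see \cite{Abo}. Deducing acyclicity from solutions of small energy follows \cite{Sei,Var}, and Lemma \ref{lem:barrier}(a) is a crossing estimate of the kind used in \cite{Hei}. For lifts of Lagrangian submanifolds there is the Floer--Gysin sequence of Biran and Khanevsky \cite{BK}. Quasimorphisms and spectral invariants of $M$ and $D$ were compared, under additional assumptions, in \cite{Bor,Kaw}.

\section{Floer cohomology and closed-open maps}

From now on we fix $\rho$ and write $a=\rho/k$ and $V=\partial U_\rho=\{r=a\}$. The manifold $D$ carries the form $(1-\rho)\omega_D$, and $D^-$ carries the opposite form.

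\subsection{Relative symplectic cohomology}

We use the convention $dH=\omega(X_H,\cdot)$. Floer operations count solutions of $(du-X_\cK)^{0,1}=0$, where $\cK$ is a one-form on the domain with values in Hamiltonians. If the boundary is mapped to a Lagrangian, then $\cK$ evaluated on vectors tangent to the boundary must vanish on that Lagrangian. A solution has weight $T^{E(u)}$, where
\begin{equation}\label{eq:energy}
E(u)=\int u^*\omega+d(u^*\cK)=\frac12\int|du-X_\cK|^2+\int u^*(\text{curvature of }\cK).
\end{equation}
The first term on the right is the geometric energy. We specify operations by possibly degenerate data of nonnegative curvature. To obtain regular data, we subtract small constants from the Hamiltonians at the ends so that the operation gains a little energy, and then perturb by less than this gain. All weights then lie in $\Lambda_0$.

Let $G$ be a lower semicontinuous Hamiltonian with values in $\R\cup\{\infty\}$. Choose nondegenerate Hamiltonians $H_1<H_2<\cdots$ converging pointwise to $G$, and let $\SC(G)$ be the $T$-adically completed telescope of their Floer complexes. For $0<b<\infty$ we put
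\[
F_b(G)=\Ho\big(\SC(G)/T^b\big)=\varinjlim_i \Ho\big(\CF(H_i)/T^b\big).
\]
If $\chi_X$ equals $0$ on a compact set $X$ and $\infty$ elsewhere, then $\SH_M(X;\Lambda_0)=\Ho(\SC(\chi_X))$, see \cite{Var}. If $|G-G'|\le\epsilon$, continuation gives maps in both directions between $F_b(G)$ and $F_b(G')$ whose composites are $T^{2\epsilon}$. We use the same notation for twisted and for Lagrangian Floer complexes.

\begin{lemma}\label{lem:alg}
Let $(C,\partial)$ be a complex of complete $\Lambda_0$-modules without $T$-torsion.
\begin{enumerate}[(a)]
\item If $T^\epsilon$ annihilates $\Ho(C/T^b)$ for some $0\le\epsilon<b$, then $T^\epsilon$ annihilates $\Ho(C)$, and $T^{2\epsilon}$ annihilates $\Ho(C/T^{b'})$ for all $b'$.
\item If $C$ is an iterated cone of complexes $\SC(G)$ and $\fm$ annihilates $\Ho(C/T^b)$ for some $b>0$, then $C$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a cocycle $\xi_0$, we can write successively $T^\epsilon\xi_i=\partial\zeta_i+T^b\xi_{i+1}$ with cocycles $\xi_{i+1}$. Then $T^\epsilon\xi_0=\partial\sum_iT^{i(b-\epsilon)}\zeta_i$. The second claim follows from the long exact sequence for multiplication by $T^{b'}$.

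(b) We have $F_b(G)=\varinjlim_{\epsilon\to0}F_b(G-\epsilon)=\fm\otimes F_b(G)$. The ideal $\fm$ is an increasing union of free modules, hence flat. So the five lemma gives $\Ho(C/T^b)=\fm\otimes\Ho(C/T^b)$. This module is therefore zero, and (a) applies with $\epsilon=0$.
\end{proof}

\subsection{The graph of the circle bundle}

Let $P=M\times D^-$, with symplectic form $\Omega$. By \eqref{eq:omega}, the graph $L$ of $\pi|_V$ is Lagrangian. We write maps to $P$ as $u=(u_M,u_D)$. If $u$ has boundary on $L$, then along the boundary $u_M$ is a nowhere vanishing section of $u_D^*N$. Let $\nu(u)\in\Z$ be the Euler number of $u_D^*N$ relative to this section.

\begin{lemma}\label{lem:classes}
For every disk $u$ with boundary on $L$ there is $d=d(u)\in m\Z$ such that its area, its Maslov index and the intersection number $j(u)=u_M\cdot D$ are
\[
\Omega(u)=d+a\nu,\qquad \mu(u)=2\tau d+2\nu,\qquad j(u)=kd+\nu .
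\]
In particular, $T^{\Omega(u)}x^{\nu}=q^dz^j$ and $\mu(u)=2j+2(\tau-k)d$.
\end{lemma}

\begin{proof}
Extend the boundary section to a lift $\tilde u$ of $u_D$ to the disk bundle $\{r\le a\}$. The disks $u_M$ and $\tilde u$ differ by a class $A\in\pi_2(M)$. Contracting $u_D$ deforms $(\tilde u,u_D)$ to $\nu$ times a fiber disk. A fiber disk has area $a$, Maslov index $2$ and $j=1$. Take $d=\omega(A)$.
\end{proof}

Fix a compatible almost complex structure $J_D$ on $D$, and fix $a'$ with $\max(a,1/\tau)<a'<1/k$. Let $J_M$ be a compatible almost complex structure on $M$ which on $\{r\le a'\}$ is the sum of the complex structure of the fibers and the horizontal lift of $J_D$. Put $J_0=J_M\oplus(-J_D)$.

The circle action gives $TL=\R\oplus TD|_L$. Since $TD\oplus TD$ is spin, $L$ has a relative spin structure whose background bundle is the pullback of $TD$ to $P$. We use it to orient moduli spaces.

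\begin{lemma}\label{lem:disks}
For $J$ close to $J_0$, every nonconstant $J$-holomorphic sphere in $P$ or disk on $L$ has positive Maslov index. For generic such $J$, the disks of Maslov index two through a generic point of $L$, weighted by $T^{\Omega}x^\nu$, sum to
\[
z+wq^m .
\]
Here $w$ is an integer, which vanishes unless $(\tau-k)m=1$.
\end{lemma}

\begin{proof}
Let $\psi$ be a smooth nondecreasing function with $\psi(0)=0$ and $\psi(r)=r$ for $r\ge a'$. The form $\pi^*\omega_D+d(\psi(r)\alpha)$ extends to a closed form $\omega_\psi$ on $M$ that is cohomologous to $\omega$. The form
\[
\Omega_\psi=\omega_\psi\oplus\big(-(1-k\psi(a))\,\omega_D\big)
\]
vanishes on $L$ and is nonnegative on $J_0$-complex lines. As in Lemma \ref{lem:classes}, $\Omega_\psi(u)=d+\psi(a)\nu$.

First take $\psi'>0$ and $\psi(a)=1/\tau$. Then $\Omega_\psi$ tames every $J$ near $J_0$, and $\mu=2\tau\Omega_\psi$. This proves the first claim. As for any monotone Lagrangian, the number of disks of Maslov index two with given $(d,j)$ through a generic point is then independent of the choices.

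Next take $\psi=0$ on $[0,a]$ and $\psi'>0$ on $(a,1/k)$. We find that $J_0$-holomorphic disks and spheres have $d\ge0$. If $d=0$, then $u_D$ is constant and $u_M$ is constant or lies in a fiber of $\{r\le a\}$. Moreover $j\ge0$, for disks by positivity of intersections and for spheres because $j=k\omega(u_M)$. By Gromov compactness, only pairs with $d,j\ge0$ contribute for $J$ near $J_0$. The equation $j+(\tau-k)d=1$ leaves two cases:
\[
(d,j)=(0,1),\qquad\text{or}\qquad (d,j)=(m,0)\ \text{ with }\ (\tau-k)m=1 .
\]
In the first case there is one $J_0$-holomorphic disk through each point of $L$, namely the fiber disk. It is regular, as its normal Riemann--Hilbert problem is trivial. It counts as $+1$, because the spin structure along its boundary is given by the circle action \cite{Cho}. We define $w$ to be the count in the second case.
\end{proof}

From now on, all almost complex structures are taken in a small contractible neighborhood of $J_0$. Energy is measured with $\Omega$, while bubbles behave as in the monotone case. Hence the classical construction of Lagrangian Floer cohomology, products and closed-open maps applies to $L$, see \cite[Section 2]{She} and \cite{RS}.

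For each chord $(\gamma_M,\gamma_D)$ of $L$, choose a path in $V$ over $\gamma_D$ with the same endpoints as $\gamma_M$. The two paths form a loop in $M$, and we keep the chords for which this loop is contractible. The chosen path trivializes $\gamma_D^*N$, so $\nu(u)$ is defined for every solution, and it is additive under gluing. Using the weights $T^{E(u)}x^{\nu(u)}$, we obtain complexes $\SC_L(G)$ of $\cO$-modules for Hamiltonians $G$ on $P$. We write $F_b^L(G)$ for their cohomology modulo $T^b$.

\subsection{Closed-open maps}\label{sec:CO}

Fix $\delta>0$ with $0<a-5\delta$ and $a+5\delta<a'$. We call $\{|r-a|\le4\delta\}$ the \emph{collar}. Let $\kappa(r)\ge0$ be a cutoff function which equals $1$ on the collar and is supported in $\{|r-a|<5\delta\}$. We lift a Hamiltonian $H$ on $D$ to $M$ by
\[
\widehat H=\kappa(r)\,\frac{1-kr}{1-\rho}\;H\circ\pi .
\]
By \eqref{eq:omega}, on the collar $X_{\widehat H}$ is the horizontal lift of $X_H$ plus a multiple of the rotation field. The coefficient of the latter is pulled back from $D$. We also regard $\widehat H$ and $H$ as functions on $P$, where they agree along $L$.

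Let $\Sigma$ be the disk with an interior input puncture and a boundary output puncture. Choose a map $t:\Sigma\to\R/\Z$ which vanishes on $\partial\Sigma$ and is the usual coordinate on both ends. Choose also a closed one-form $\beta$ which equals $dt$ on the cylindrical end and vanishes on the strip-like end. Let $h=h(r)\ge0$ be locally constant outside the collar, with $h(a)=0$. We define
\begin{align}
\CO_M&:\SC_M(\widehat H+h)\longrightarrow \SC_L(\widehat H) &&\text{using }\ \cK=\widehat H_t\,dt+h\,\beta,\label{eq:COM}\\
\CO_D&:\SC_{D^-}(H;\cO)\longrightarrow\SC_L(H)&&\text{using }\ \cK=H_t\,dt.\label{eq:COD}
\end{align}
Near the interior puncture the data are split, and the component in the other factor is required to extend over the puncture. In other words, we insert the unit of the other factor. Both connections are flat. The term $h\beta$ is allowed along $\partial\Sigma$ because $h$ vanishes on $L$. Letting $h$ increase to $\chi_V$ gives $\CO_M:\SC_M(\widehat H+\chi_V)\to\SC_L(\widehat H)$.

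For our relative spin structure, the source of \eqref{eq:COM} has the usual signs, while the signs in the source of \eqref{eq:COD} are twisted by $w_2(TD)$. Reflecting the domain turns solutions in $D^-$ into solutions in $D$. It conjugates the linearized operators, which changes coherent orientations by $(-1)^{c_1(TD)}$ and thus cancels the twist, compare \cite{FOOO}. It also turns $x^\nu$ into $x^{-c_1(N)}$. Hence $\SC_{D^-}(\chi_K;\cO)$ computes $\SH_D(K;\cO)$.

Choose a smooth function $f\ge0$ on $D$ with $f^{-1}(0)=K$. Then $\chi_K=\sup_l lf$. With $\widehat\chi_K=\sup_l l\widehat f$ we have $\widehat\chi_K+\chi_V=\chi_{K_\rho}$. We obtain chain maps
\begin{equation}\label{eq:zigzag}
\SC_{D^-}(\chi_K;\cO)\xrightarrow{\ \CO_D\ }\SC_L(\chi_K)\xrightarrow{\ \Theta\ }\SC_L(\widehat\chi_K)\xleftarrow{\ \CO_M\ }\SC_M(\chi_{K_\rho}).
\end{equation}
The map $\Theta$ moves the Hamiltonian from one factor to the other. It is defined on the strip $\R\times[0,1]$ by
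\begin{equation}\label{eq:slide}
\cK=l\widehat f\,d\varphi+lf\,(dt-d\varphi),\qquad \varphi(s,t)=\lambda(s)\,t,
\end{equation}
where $\lambda$ increases from $0$ at the input to $1$ at the output. This is allowed along the boundary since $\widehat f=f$ on $L$.

\begin{lemma}\label{lem:mult}
On cohomology, the maps in \eqref{eq:zigzag} are multiplicative, commute with restriction maps, and are unital after $T$ is inverted. The map $\Theta$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix $g=g(r)\ge0$ vanishing exactly on $V$. All four complexes can be defined with multiples of $f$, $\widehat f$ and $g$. On each surface that occurs in the comparison of products and units we use
\[
\cK=\widehat f\beta_1+f\beta_2+g\beta_3,\qquad d\beta_i\ge0,\qquad \beta_1+\beta_2=0\ \text{ along the boundary},
\]
with real one-forms $\beta_i$. The three functions are nonnegative and Poisson commute on $P$. So the curvature is $\widehat f\,d\beta_1+f\,d\beta_2+g\,d\beta_3\ge0$. The conditions on the $\beta_i$ are convex and are preserved by gluing. Thus data prescribed over the boundary of a parameter space extend over its interior. This supplies all the homotopies needed to run the usual proofs of multiplicativity and unitality on telescopes, as in \cite{TV}.

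The connection \eqref{eq:slide} is flat, and so is the one obtained by reversing $\lambda$. By the same convexity, the latter defines a homotopy inverse of $\Theta$.

Restriction maps come from monotone homotopies $f_s$. These can be inserted on either end of $\Sigma$ in \eqref{eq:COM} and \eqref{eq:COD}. Linear interpolation between the two positions keeps the curvature nonnegative, since no nonzero Poisson bracket occurs. They can be inserted anywhere in \eqref{eq:slide}, because $0\le\partial_t\varphi\le1$. This proves compatibility with restriction.
\end{proof}

\section{Relative symplectic cohomology for lifts of compact sets}

\subsection{Solutions of small energy}

Fix a nondegenerate Hamiltonian $H$ on $D$. On the collar, the flow of $\widehat H$ preserves $r$ and covers the flow of $H$. Its time-one map rotates the fiber over each fixed point by an angle independent of $r$. There are finitely many fixed points. So we can fix $\theta\in(0,1)$ such that $\widehat H+lr$ has no one-periodic orbit in the collar for any $l\in\pm\theta+\Z$. We call the two components of $\{\delta\le|r-a|\le3\delta\}$ the \emph{necks}. A function $h$ as in Section \ref{sec:CO} is \emph{admissible} if it is linear on each neck, with slope in $\pm\theta+\Z$.

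We consider the following \emph{model problems}, all with the unperturbed structures $J_M$ and $J_0$.
\begin{itemize}
\item[(M)] Floer cylinders of $\widehat H+h$, Floer strips of $\widehat H$, and solutions of \eqref{eq:COM}, where $h$ is admissible. We include continuation cylinders for homotopies of admissible functions that change only by constants on the necks.
\item[(D)] Floer strips of $H$ and solutions of \eqref{eq:COD}. Here $H$ is instead a nondegenerate Hamiltonian on $D^-$.
\end{itemize}

\begin{lemma}\label{lem:barrier}
There is $\hbar>0$, depending on $H$ but not on $h$, such that every solution $u$ of a model problem with geometric energy at most $2\hbar$ has the following properties.
\begin{enumerate}[(a)]
\item The component $u_M$ does not meet $\{|r-a|=2\delta\}$.
\item Suppose $u_M$ lies in $\{|r-a|<2\delta\}$, which by (a) is automatic if the domain has boundary. Then there is a one-periodic orbit $\gamma$ of $H$ such that
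\[
(\pi\circ u_M,u_D)=(\gamma\circ t,\gamma(0))\ \text{ in case (M)},\qquad
(\pi\circ u_M,u_D)=(\gamma(0),\gamma\circ t)\ \text{ in case (D)}.
\]
For cylinders in $M$, the component $u_D$ is omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In case (D), $u_M$ is $J_M$-holomorphic, and we fill in its interior puncture if there is one. In case (M), on the preimage of a neck $u_M$ solves the equation for $\widehat H_t\,dt+lr\beta$, with $\beta=dt$ on cylinders and $\beta=0$ on strips. The periods of $\beta$ are integers. So rotating $u_M$ by a circle-valued function on the domain changes $l$ by any given integer. Such a rotation preserves $J_M$, $\widehat H$, $r\circ u_M$ and the geometric energy. The equation on the necks can thus be taken from a finite list which is independent of $h$.

These equations are flat. On any metric disk $B$ of a small fixed radius in the domain, a gauge transformation preserving $r$ removes the Hamiltonian term. On the necks, $u_M|_B$ then becomes holomorphic for a domain-dependent almost complex structure ranging in a compact set. The monotonicity lemma holds for such maps with uniform constants, since its proof uses only the isoperimetric inequality and a bound $|du_M|^2\le C\,u_M^*\omega$.

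Fix $\epsilon\ll\delta$ and take $\hbar\ll\epsilon^2$. Suppose that the center of $B$ is mapped to a point $p$ with $3\delta/2\le|r(p)-a|\le5\delta/2$. By the Cauchy--Schwarz inequality there is a concentric disk $B'\subset B$, of at least half the radius, such that the part of $u_M(\partial B')$ in the necks has length less than $\epsilon$. By monotonicity, every point of $u_M(B')$ within distance $4\epsilon$ of $p$ lies within distance $\epsilon$ of $u_M(\partial B')$. Applied to $p$, this shows that the connected curve $u_M(\partial B')$ lies in the $2\epsilon$-ball around $p$. Since $B'$ is connected, $u_M(B')$ then lies in the $3\epsilon$-ball. In particular, $B'$ does not touch the boundary of the domain.

Now suppose that $|r(u_M(\zeta))-a|=2\delta$ for some $\zeta$. The last estimate can be iterated a bounded number of times along any path of bounded length from $\zeta$. If $\zeta$ is not on a cylindrical end, such a path reaches the boundary, which is a contradiction. If $\zeta$ is on a cylindrical end, or the domain is a cylinder, we go once around the circle through $\zeta$. This yields a point in a neck that is moved a distance $O(\epsilon)$ by the time-one map of $\widehat H\pm\theta r$. For small $\epsilon$, this contradicts the choice of $\theta$.

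(b) On the collar, $\pi$ is holomorphic, sends $X_{\widehat H}$ to $X_H$, and annihilates $X_h$. Along the boundary we have $\pi\circ u_M=u_D$. Reflecting one of these two maps and gluing, we obtain a continuous, piecewise smooth map $v$ from the double of the domain to $D$. After the removable puncture is filled in, the double is a cylinder. If the domain is itself a cylinder, we take $v=\pi\circ u_M$.

The map $v$ solves Floer's equation for the flat connection $H_t\,dt$, where $t$ is extended by zero over the half that carries no Hamiltonian. By \eqref{eq:omega}, its geometric energy is at most a fixed multiple of $\hbar$. By Stokes' theorem, this energy is determined modulo $(1-\rho)\Z$ by the two asymptotic orbits. It therefore lies in a fixed discrete set, and vanishes if $\hbar$ is small. Then $v=\gamma\circ t$ for an orbit $\gamma$.
\end{proof}

We shrink $\hbar$ so that $2\hbar$ is smaller than $a$, than $1-\rho$, and than the energy of every nontrivial Floer cylinder of $H$. We also take it smaller than the area of every nonconstant $J_0$-holomorphic sphere or disk.

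By Lemma \ref{lem:barrier}(b), solutions of small energy near $V$ take values in the fibers of the collar over $\gamma\circ t$ or over $\gamma(0)$. These fibers are annuli. Trivialize $\gamma^*N$ so that the flow of $\widehat H$ becomes a uniform rotation, generated by $\theta_\gamma(r-a)$ for some $\theta_\gamma\in\R$. What remains is the \emph{annulus problem} of $\gamma$. Its target is $S^1\times[a-4\delta,a+4\delta]$ and its boundary condition is $\{r=a\}$. In case (M), the Hamiltonian $\widehat H$ is replaced by $\theta_\gamma(r-a)$. In case (D), there is no Hamiltonian term.

\begin{lemma}\label{lem:annulus}
Fix $h$. For all sufficiently small perturbations of the model problems, the solutions with $E(u)<\hbar$ avoid $\{|r-a|=2\delta\}$. There are arbitrarily small regular perturbations for which the count of these solutions in $\{|r-a|<2\delta\}$ is the direct sum over $\gamma$ of the counts for the perturbed annulus problems, up to the signs of generators.
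\end{lemma}

\begin{proof}
Consider perturbations tending to zero and solutions of geometric energy at most $2\hbar$. There is no bubbling. So, after arbitrary translations along the ends, subsequences converge locally to solutions of model problems. By Lemma \ref{lem:barrier}, the solutions eventually avoid $\{|r-a|=2\delta\}$, and those inside are uniformly close to the annuli over a single orbit $\gamma$.

Choose small Hamiltonian perturbations that make the annulus problems nondegenerate and regular. Extend them to domain-dependent functions on $M$ whose Hamiltonian vector fields are tangent to the annuli. Since $\gamma$ is nondegenerate, the perturbed orbits and chords lie in the annuli. For a solution near the annuli, form $v$ as above and write $v=\exp_{\gamma\circ t}\xi$ with $\xi\in W^{1,2}$.

Let $\mathcal D$ be the linearized Floer operator at $\gamma\circ t$. It has index zero. By the energy identity for a flat connection, elements of its kernel are parallel, and hence zero. So $\mathcal D$ is invertible. The horizontal part of the perturbation vanishes along the annuli, and thus
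\[
\|\mathcal D\xi\|_{L^2}\le o(1)\,\|\xi\|_{W^{1,2}}
\]
as the perturbation tends to zero. Therefore $\xi=0$, and the solution belongs to the annulus problem.

The linearized operator of such a solution is block triangular. Its diagonal blocks are the operator of the annulus problem and $\mathcal D$. Hence the solution is regular. The block $\mathcal D$ is the same for all solutions over $\gamma$, and the relative spin structure is a product along a fiber. So the signs agree as claimed. A further, much smaller, generic perturbation makes all remaining moduli spaces regular and does not change these counts.
\end{proof}

\subsection{The closed-open map from $M$}

\begin{prop}\label{prop:M}
The map $\CO_M:\SC_M(\chi_{K_\rho})\to\SC_L(\widehat\chi_K)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We first fix a nondegenerate $H$ and study
\begin{equation}\label{eq:COH}
\CO_M:F_b(\widehat H+\chi_V)\longrightarrow F_b^L(\widehat H)
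\end{equation}
for $b=\hbar$. Choose admissible functions $h_i\nearrow\chi_V$ which on $\{|r-a|\le3\delta\}$ are convex and satisfy
\[
l_i|r-a|-\epsilon_i\le h_i\le l_i|r-a|,\qquad l_i\to\infty,\qquad\epsilon_i\to0 .
\]
We take the slopes on the necks to be $\pm l_i$, and $h_i''>0$ wherever the slope lies strictly between these values. Then $F_\hbar(\widehat H+\chi_V)=\varinjlim F_\hbar(\widehat H+h_i)$. By Lemma \ref{lem:annulus},
\[
F_\hbar(\widehat H+h_i)=F_i^{\mathrm{low}}\oplus F_i^{\mathrm{up}},
\]
where the summands are generated by the orbits with $|r-a|<2\delta$ and with $|r-a|>2\delta$. It is essential here that $\hbar$ does not depend on $i$.

\medskip\noindent
\emph{Step 1: the upper orbits do not contribute.} Let $\vartheta(r)\ge0$ vanish at $a$ and equal $1$ for $|r-a|\ge\delta$. The map from $F_\hbar(\widehat H+h_i)$ to the limit factors through $F_\hbar(\widehat H+h_i+\vartheta)$. Consider a continuation cylinder between these two Hamiltonians which starts at an upper orbit and has $E(u)<\hbar$. By Lemma \ref{lem:annulus} it stays in $\{|r-a|>2\delta\}$. The curvature term in \eqref{eq:energy} is then $1$, up to the perturbation, which is a contradiction. Hence $F_i^{\mathrm{up}}$ maps to zero in the limit. Consequently, every element of the limit comes from $F_i^{\mathrm{low}}$ for all large $i$.

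\medskip\noindent
\emph{Step 2: the lower orbits.} We regard the annulus as part of $T^*S^1$, with $\{r=a\}$ as the zero section, and extend $h_i$ linearly beyond the necks. By the maximum principle this adds no solutions. The Floer cohomology of the zero section is $\Ho^*(S^1)$. If the trivializations are chosen continuously along each circle of chords, the strips have $\nu=0$. Lemma \ref{lem:annulus} gives
\begin{equation}\label{eq:Lloc}
F^L_\hbar(\widehat H)=\bigoplus_\gamma\bigoplus_{j\in\Z}\ \Ho^*(S^1)\,x^j\otimes\fm/T^\hbar\fm .
\end{equation}

The function $h_i+\theta_\gamma(r-a)$ has one circle of orbits for each winding number $j$ in an interval $I_{\gamma,i}$. These intervals exhaust $\Z$ as $i\to\infty$. Cylinders preserve the winding number. Thus $F_i^{\mathrm{low}}$ is the sum of one copy of $\Ho^*(S^1)\otimes\fm/T^\hbar\fm$ for each $\gamma$ and each $j\in I_{\gamma,i}$.

Consider a closed-open solution that starts from the circle of winding number $j$, which lies at a level $r_j$. It has $\nu=j$, once the trivialization of the chords is normalized. Up to the perturbation, its energy is
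\[
h_i'(r_j)(r_j-a)-h_i(r_j)\in[0,\epsilon_i].
\]
With the powers of $T$ omitted, these solutions define an isomorphism $\Ho^*(S^1)\to\Ho^*(S^1)x^j$. Indeed, rotation by a map $\Sigma\to S^1$ preserves the boundary condition. The form $dt-\beta$ is exact and $\beta$ has period one. So such rotations reduce us to the case $\theta_\gamma=j=0$, at the cost of adding a linear function to $h_i$. In that case the closed-open map is the restriction $\Ho^*(T^*S^1)\to\Ho^*(S^1)$.

It follows that $T^{\epsilon_i}$ annihilates the kernel of $\CO_M$ on $F_i^{\mathrm{low}}$. Moreover, the image contains $T^{\epsilon_i}$ times each summand of \eqref{eq:Lloc} with $j\in I_{\gamma,i}$.

\medskip\noindent
\emph{Step 3: limits.} By Steps 1 and 2, the kernel and cokernel of \eqref{eq:COH} for $b=\hbar$ are annihilated by $\fm=\fm^2$. By Lemma \ref{lem:alg}(b), the map \eqref{eq:COH} is an isomorphism for every $b$.

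Now let nondegenerate Hamiltonians $H$ converge uniformly to $lf$. The maps \eqref{eq:COH} commute with continuation. So the kernel and cokernel of $F_b(l\widehat f+\chi_V)\to F_b^L(l\widehat f)$ are annihilated by $\fm$, and this map is an isomorphism by Lemma \ref{lem:alg}(b). In the direct limit $l\to\infty$ we obtain $F_b(\chi_{K_\rho})\cong F_b^L(\widehat\chi_K)$. A last application of Lemma \ref{lem:alg} completes the proof.
\end{proof}

\subsection{The closed-open map from $D$}

Choose a section $\sigma$ of $N$ which is transverse to the zero section, and let $Y=\sigma^{-1}(0)$. Multiplication by $e$ is induced by the chain map $e\cap$, which counts Floer cylinders $v$ with $v(0,0)\in Y$. Thus $z-e_M$ is induced by
\[
\Delta=z-km\,w\,q^m-e\cap .
\]

\begin{prop}\label{prop:D}
There is a homotopy $\eta$ with $\partial\eta+\eta\partial=\CO_D\circ\Delta$ such that
\[
(\CO_D,\eta):\operatorname{Cone}\big(\Delta:\SC_{D^-}(\chi_K;\cO)\to\SC_{D^-}(\chi_K;\cO)\big)\longrightarrow\SC_L(\chi_K)
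\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: the homotopy.} Let $Z\subset L\cong V$ be the closure of the set of points $v$ that are positive multiples of $\sigma(\pi(v))$. This is a compact cooriented hypersurface with boundary $L\cap(M\times Y)$. For a generic disk $u$ with boundary on $L$,
\begin{equation}\label{eq:nu}
\nu(u)=u\cdot(M\times Y)+\partial u\cdot Z .
\end{equation}
Indeed, the first term counts the zeros of $u_D^*\sigma$. The second is the winding number of $u_M$ relative to $u_D^*\sigma$ along the boundary.

Fix an arc in $\Sigma$ which leaves the interior puncture along $\{t=0\}$ and ends orthogonally at a boundary point $\zeta_0$. Let $\eta$ count the solutions of \eqref{eq:COD} of index one, together with one of the following two incidences:
\begin{enumerate}[(i)]
\item a marked point on the arc is mapped to $M\times Y$;
\item $u(\zeta_0)\in Z$.
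\end{enumerate}
In index two, these conditions define two one-manifolds, which we glue along the locus $u(\zeta_0)\in\partial Z$. The resulting one-manifold has three kinds of ends.

First, a cylinder or strip of index one can break off, which gives $\partial\eta+\eta\partial$. Second, the marked point can escape to the puncture on a cylinder of index two, which gives $\CO_D\circ(e\cap)$.

Third, a bubble can form. By Lemma \ref{lem:disks}, it has Maslov index two and the principal component is rigid. Generically, a rigid solution satisfies neither (i) nor (ii). It also avoids the spheres of Chern number one along the arc, since these sweep out a set of codimension two. So the bubble is a disk attached at $\zeta_0$, and it carries the incidence. For a given disk, the ends correspond to its interior points in $M\times Y$ and its boundary points in $Z$. By \eqref{eq:nu}, their signed number is $\nu$. The two kinds of disks in Lemma \ref{lem:disks} have $\nu=1$ and $\nu=-km$. Hence the bubbles contribute $(z-km\,w\,q^m)\,\CO_D$.

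With the signs of the divisor relation \cite[Section 6]{Aur}, \cite[Section 2]{She}, this proves $\partial\eta+\eta\partial=\CO_D\circ\Delta$. We impose the same incidences in the one-parameter families that compare $\CO_D$ with continuation maps. This extends $\eta$ and the identity to the telescopes.

\medskip\noindent
\emph{Step 2: small energy.} Let $H$ be a nondegenerate Hamiltonian on $D^-$ whose orbits avoid $Y$. By the choice of $\hbar$, both $\partial$ and $\Delta$ vanish on $\CF(H;\cO)/T^\hbar$. We perturb each circle of chords by a perfect Morse function, and denote the generators of degrees zero and one by $\check\gamma$ and $\hat\gamma$. By Lemma \ref{lem:annulus}, the Lagrangian differential also vanishes modulo $T^\hbar$.

The closed-open solutions of energy less than $\hbar$ have $u_D$ close to $\gamma\circ t$, so they never satisfy (i). They are counted by the annulus problem over $\gamma(0)$. This is the problem defining the PSS isomorphism from $\Ho^*(S^1)$ to the Floer cohomology of the zero section in $T^*S^1$. The hypersurface $Z$ meets this circle transversely in one point. Thus, modulo $T^\hbar$ and up to signs and powers of $x$,
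\[
\CO_D(\gamma)=T^{\epsilon'}\check\gamma,\qquad \eta(\gamma)=T^{\epsilon''}\hat\gamma .
\]
The exponents $\epsilon'$ and $\epsilon''$ tend to zero with the perturbation. Given $0<\epsilon<\hbar$, we can therefore arrange that $T^\epsilon$ annihilates the cohomology modulo $T^\hbar$ of the cone of $(\CO_D,\eta)$. By Lemma \ref{lem:alg}(a), $T^{2\epsilon}$ then annihilates its cohomology modulo $T^b$ for every $b$.

We apply this to each member of a generic sequence $H_l\nearrow\chi_K$, with $\epsilon=\epsilon_l\to0$. Modulo $T^b$, the cohomology of the cone of the map of telescopes is the direct limit of these groups. So it is annihilated by $\fm$, and Lemma \ref{lem:alg}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On cohomology, put $\Pi=\CO_M^{-1}\circ\Theta\circ\CO_D$. This is defined by Proposition \ref{prop:M}. By Lemma \ref{lem:mult}, it is multiplicative, and it is unital after $T$ is inverted. Proposition \ref{prop:D} gives the exact sequence. Restriction maps are continuation maps, and $\eta$ is compatible with them by Step 1 above. Together with Lemma \ref{lem:mult}, this shows that the sequence commutes with restriction.

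Finally, repeat Step 1 for $\CO_M$ with $D\times D$ in place of $M\times Y$. This cycle is disjoint from $L$, so condition (ii) is not needed. Each disk bubble $u$ is now counted $j(u)$ times. By Lemma \ref{lem:disks}, $\CO_M$ sends the restriction of $\PD[D]$ to $z$ times the unit. Since $\Theta\circ\CO_D$ is $\cO$-linear, that restriction equals $\Pi(z)$.
\end{proof}

\section{Ring structure and non-vanishing criteria}\label{sec:criteria}

We first pass to the graded theory. The bundle $N$ extends to $M$ as the line bundle of $D$. So a capping disk in $M$ of an orbit in $D$ trivializes both $N$ and $TM$ along the orbit, and thereby defines its Conley--Zehnder index. Its action is $(1-\rho)\int\omega+\int H$. Using such capped orbits, with cappings of equal area identified, and completing in each degree, we obtain a complex of $\Gamma$-modules. We denote its cohomology by $\SH^*_D(K;\Gamma)$. Up to rescaling the action, it is independent of $\rho$. If $\pi_1(D)\to\pi_1(M)$ is injective, it is the usual relative symplectic cohomology with Novikov coefficients $\Gamma$.

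Adjoining $z^{\pm1}$, with degree $2$ and action $a$, and completing again in each degree defines $\SH^*_D(K;\widehat\Gamma_\rho)$. Suppose $m>0$, and put $c=(\tau-k)m$, which is a positive integer. The element
\begin{equation}\label{eq:y}
y=z^cq^{-m}=T^{(\rho/\rho_\crit-1)m}\,x^{\tau m}
\end{equation}
has degree zero, and its action has the sign of $\rho-\rho_\crit$. For $K=D$ the construction therefore gives $\QH^*(D;\widehat\Gamma_\rho)$.

Every generator in \eqref{eq:zigzag}, with its trivialization of $N$, determines a loop in $M$, which we can cap. Send a capped generator of action $\mathcal A$ to $T^{\mathcal A}$ times the generator. After $T$ is inverted, this embeds each degree of the graded complexes as a direct summand, compare \cite[Remark 2.5]{JK}. By Lemma \ref{lem:classes}, a change of these choices multiplies the image by some $T^dz^\nu$ with $d\in m\Z$, and changes the index by $2\tau d+2\nu$. So all our maps preserve these summands and their complements. Theorem \ref{thm:main} thus gives the exact sequence
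\begin{equation}\label{eq:graded}
\cdots\to\SH_D^{*-2}(K;\widehat\Gamma_\rho)\xrightarrow{\,z-e_M\,}\SH_D^{*}(K;\widehat\Gamma_\rho)\xrightarrow{\ \Pi\ }\SH_M^*(K_\rho)\to\cdots,
\end{equation}
in which $\Pi$ is a unital homomorphism of graded rings.

\begin{proof}[Proof of Theorem \ref{thm:ring}]
We have $\SH_D(D;\cO)=\fm\otimes\QH(D;\cO)$, as in \cite{Var}, and $\fm$ is flat. It therefore suffices to show that $z-e_M$ acts injectively on $\QH(D;\cO)$. The graded statement follows by passing to summands.

If $m=0$, then $e_M$ is nilpotent. So $z-e_M$ divides a power of $z$, which acts injectively. Let $m>0$. The element $y_0=e_M^cq^{-m}$ lies in the finite $R$-algebra $\QH^0(D;\Gamma)$. Hence $p(y_0)=0$ for some monic polynomial $p$ over $R$. Now $z-e_M$ divides $y-y_0$, and therefore it divides $p(y)$.

The module $\Ho^*(D;R)$ has a finite filtration with quotients $R/\mathfrak p$, where $\mathfrak p$ is prime. With ground ring $R/\mathfrak p$, the ring $\cO$ is a domain, and $p(y)$ is nonzero in it by \eqref{eq:y}. So $p(y)$ acts injectively on each quotient of the induced filtration of $\QH(D;\cO)$. It follows that $p(y)$ acts injectively, and so does $z-e_M$.
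\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $m=0$, then $e_M$ is nilpotent and $z-e_M$ is invertible, so all the groups in the statement vanish. Let $m>0$.

There are $i\ge0$ and a monic polynomial $p$ over $R$ with $p(0)\in R^\times$ and $y_0^ip(y_0)=0$. Over a field, we factor the minimal polynomial of $y_0$. If $e_M$ is invertible, then both $y_0$ and $y_0^{-1}$ are integral over $R$. So $y_0$ is a root of a monic polynomial $p_1$ and of a polynomial $p_2$ with $p_2(0)=1$. We then take $p(y)=y^lp_1(y)+p_2(y)$ for large $l$.

The polynomials $y^i$ and $p(y)$ generate the unit ideal. Accordingly, $\QH^*(D;\Gamma)$ and all its modules split into two factors. On the first, $e_M$ is nilpotent and $z-e_M$ is invertible, so this factor contributes to neither side. On the second, $z-e_M$ divides $p(y)$.

If $\rho\ne\rho_\crit$, then $y$ has nonzero action. The term of $p(y)$ of least action is then its leading term or its constant term, and both are units. Thus $p(y)$ is invertible in $\widehat\Gamma_\rho$, and \eqref{eq:graded} gives $\SH_M^*(K_\rho)=0$.

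Let $\rho=\rho_\crit$, and let $C$ be the complex defining $\SH_D^*(K;\Gamma)$. Now $y$ has degree zero and action zero. The complex defining $\SH^*_D(K;\widehat\Gamma_\rho)$ is the completion of $\bigoplus_{0\le j<c}z^jC\otimes_RR[y^{\pm1}]$. The sequence
\[
0\longrightarrow R[y^{\pm1}]\xrightarrow{\ p(y)\ }R[y^{\pm1}]\longrightarrow R[y]/(p)\longrightarrow0
\]
splits over $R$, because its last term is free of finite rank. After tensoring and completing, it remains a split exact sequence of complexes. Hence $p(y)$ acts injectively on $\SH^*_D(K;\widehat\Gamma_\rho)$, with cokernel $\SH_D^*(K;\Gamma)[z^{\pm1}]/(p(y))$. Therefore $z-e_M$ acts injectively as well, and by \eqref{eq:graded} the map $\Pi$ induces a ring isomorphism
\[
\SH_M^*(K_{\rho_\crit})\cong\SH_D^*(K;\Gamma)[z^{\pm1}]/(z-e_M)=\SH_D^*(K;\Gamma)[e_M^{-1}].\qedhere
\]
\end{proof}

Composing the restriction map to $\partial U_{\rho_\crit}$ with Theorem \ref{thm:ring}, and using $T=qz^k$, we obtain a relation of quantum Lefschetz type. It holds over $\Z$ and for symplectic divisors.

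\begin{cor}\label{cor:lefschetz}
There is a unital homomorphism of graded rings
\[
\QH^*(M;R[T^{\pm m}])\longrightarrow\QH^*(D;\Gamma)[e_M^{-1}]
\]
with $\PD[D]\mapsto e_M$ and $T^m\mapsto q^me_M^{km}$.\qed
\end{cor}

\section{Some computations}

We give lines in $\CP^n$ area one, so that $\tau=n+1$ and $m=1$.

\begin{prop}
Let $D=\CP^{n-1}\subset\CP^n$ with $n\ge2$. Then, as algebras,
\[
\SH_{\CP^n}(\partial U_\rho;\Lambda_0)\cong\fm\otimes\cO/\big(T^{n\rho}x^{n+1}-T^{1-\rho}\big).
\]
For every compact set $K\subset\CP^{n-1}$ and every ground ring, there is a ring isomorphism
\[
\SH^*_{\CP^n}(K_{1/(n+1)})\cong\SH^*_{\CP^{n-1}}(K).
\]
In particular, $K$ is heavy if and only if its lift to the critical radius is heavy.
\end{prop}

\begin{proof}
Here $w=0$, and $e_M$ is the hyperplane class. It generates $\QH(D;\cO)$ subject to $e_M^n=q$. So $\QH(D;\cO)/(z-e_M)=\cO/(z^n-q)$, and $e_M$ is invertible over $\Gamma$. Apply Theorems \ref{thm:ring} and \ref{thm:local}.
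\end{proof}

The hypersurface $\partial U_\rho$ bounds a ball of capacity $1-\rho$. For $R=\Q$, the module underlying the first formula agrees with the one found in \cite{DG}.

For a symplectic hypersurface of degree $k\le n$ in $\CP^n$, we have $\PD[D]^{n+1}=k^{n+1}T$. Corollary \ref{cor:lefschetz} then gives
\begin{equation}\label{eq:hyp}
e_M^{\,n+1-k}=k^{n+1}q\qquad\text{in }\ \QH^*(D;\Gamma)[e_M^{-1}].
\end{equation}

\begin{prop}\label{prop:conic}
Let $D\subset\CP^2$ be a conic. Then $w=2$. For $R=\Z$ there are ring isomorphisms
\[
\SH^*_{\CP^2}(\partial U_\rho)\cong\begin{cases}0&\rho<2/3,\\ \Z[\tfrac12][q^{\pm1}]&\rho=2/3,\\ \Q_2[q^{\pm1}]&\rho>2/3,\end{cases}
\]
where $\Q_2$ is the field of $2$-adic numbers. Over a field of characteristic different from two, $\SH^*_{\CP^2}(K_{2/3})\cong\SH^*_{S^2}(K)$ as rings for every compact set $K\subset D\cong S^2$.
\end{prop}

\begin{proof}
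Let $\xi$ be the point class of $D$. Then $\QH^*(D;\Gamma)=\Gamma[\xi]/(\xi^2-q^2)$ and $e_M=4\xi+2wq$. Over $\Q$, this ring is the product of the two factors $\xi=\pm q$. By \eqref{eq:hyp}, each of the numbers $2w\pm4$ is $0$ or $8$. Hence $w=2$ and $e_M=4(\xi+q)$.

Inverting $e_M$ forces $\xi=q$, and the relation $z=e_M$ becomes $y=8$. By Theorem \ref{thm:ring}, the part of degree zero is the quotient of $\Z((y^{-1}))$, $\Z[y^{\pm1}]$ or $\Z((y))$ by $y-8$. These quotients are $0$, $\Z[\frac12]$ and $\Q_2$.

For the last claim, $\SH^*_D(K;\Gamma)=\SH^*_{S^2}(K)[q]/(q^2-\xi^2)$. Inverting $e_M$ selects the factor $q=\xi$, and Theorem \ref{thm:local} applies.
\end{proof}

\begin{remark}\label{rem:conic}
When $(\tau-k)m=1$, the coefficient $kmw$ in \eqref{eq:eM} appears in \cite{JK} as $kN_1(M,D)$, where $N_1(M,D)$ counts spheres with maximal tangency to $D$. Neck-stretching suggests that $w=kmN_1(M,D)$, which we neither prove nor use. For the conic $N_1(M,D)=1$, so the coefficient in \cite{JK} is $2$, whereas ours is $4$. This accounts for the difference between Proposition \ref{prop:conic} and the case $n=2$ of \cite[Proposition 5.3]{JK}, where the group at the critical radius has rank two in each even degree.

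There is an independent reason to expect rank one. Over $\Q$, the Mayer--Vietoris sequence and \cite[Corollary 1.2 and Proposition 1.3]{JK} exhibit this group as a quotient of $\QH^*(\CP^2)$, which has rank one in each even degree.
\end{remark}

\end{document}
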